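\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ML}{M_{\textup{Lev}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of the Sardari--Zargar bounds]{A short proof of the Sardari--Zargar bounds for spherical codes and packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sardari and Zargar lowered the classical upper bound on the sizes of $\theta$-spherical codes, for $\theta<\theta^*\approx 62.997^{\circ}$, by a factor of $0.4325$ in high dimensions $n$. We give a short proof of their theorem, with a factor $O(1/n)$ that is uniform in $\theta$. It uses one explicit polynomial, whose sign is evident and whose positive definiteness comes from the product rule. We also reprove their explicit bound on sphere packing densities, with the factor $0.43$ for all $n\geq2000$, by estimates that can be checked by hand.
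\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Spherical codes and packings}
Let $\delta_n$ be the supremum of the densities of packings of $\mathbb{R}^n$ by congruent balls. Let $M(n,\theta)$ be the largest size of a \emph{$\theta$-spherical code}, that is, of a subset of $S^{n-1}$ whose points are pairwise at angle at least $\theta$.

Both quantities are usually bounded by linear programming. Put $\alpha=\frac{n-3}{2}$, and let $G_k=G_k^{(n)}$ be the Gegenbauer polynomials, orthogonal for the weight $(1-t^2)^{\alpha}$ on $[-1,1]$ and normalized by $G_k(1)=1$. A polynomial $f=\sum_k f_kG_k$ is \emph{positive definite in dimension $n$} if all $f_k\geq0$. For any $x_1,\dots,x_N\in S^{n-1}$ it then satisfies
\begin{equation}\label{pd}
\sum_{i,j}f(\ip{x_i}{x_j})\geq f_0N^2 .
\end{equation}
If also $f_0>0$ and $f\leq0$ on $[-1,\cos\theta]$, this gives the bound of Delsarte--Goethals--Seidel~\cite{DGS} and Kabatyanskii--Levenshtein~\cite{KL},
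\begin{equation}\label{LP}
M(n,\theta)\leq\LL(f):=\frac{f(1)}{f_0}.
\end{equation}

Write $t_d^{a,b}$ for the largest root of the Jacobi polynomial $p_d^{a,b}$. Given $n\geq2$ and $0<\theta\leq\pi/2$, let $d=d(n,\theta)$ be the least positive integer with $\cos\theta\leq t_d^{\alpha+1,\alpha+1}$. Put $\varepsilon=0$ if $\cos\theta\leq t_d^{\alpha+1,\alpha}$, and $\varepsilon=1$ otherwise. Levenshtein~\cite{Lev79,Lev98} sharpened the choice of $f$ made in~\cite{KL} and proved that $M(n,\theta)$ is at most
\begin{equation}\label{defML}
\ML(n,\theta):=\binom{d+n-1}{n-1}+\binom{d+n-2+\varepsilon}{n-1}.
\end{equation}

For small angles it pays to pass to a larger angle $\theta'$ first, as Sidelnikov~\cite{Sid} did. The price is division by $\lambda_n(\theta,\theta')$, the normalized measure of a cap in $S^{n-1}$ whose base has radius $\sin(\theta/2)/\sin(\theta'/2)$. The asymptotically best choice of $\theta'$ is $\theta^*=62.997\ldots^{\circ}$; see~\cite{KL}. Barg--Musin~\cite{BM} refined this comparison for codes. Cohn--Zhao~\cite{CZ} did so for packings, proving that $\delta_n\leq\sin^n(\theta/2)M(n,\theta)$ for $\theta\geq\pi/3$.

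The main theorem of Sardari and Zargar~\cite[Theorem 1.1]{SZ} states that for $0<\theta<\theta^*$ and large $n$,
\begin{equation}\label{SZ1}
M(n,\theta)\leq0.4325\,\frac{\ML(n-1,\theta^*)}{\lambda_n(\theta,\theta^*)}.
\end{equation}
Its companion~\cite[Theorem 1.2]{SZ} states that for $\frac13\leq\cos\theta\leq\frac12$,
\begin{equation}\label{SZ2}
\delta_n\leq c_n(\theta)\sin^n(\theta/2)\ML(n,\theta),
\end{equation}
where always $c_n(\theta)<1$, and where $c_n(\theta)\leq0.515+\frac{74}{n}$ and $c_n(\theta^*)\leq0.4325+\frac{51}{n}$ once $n\geq2000$. They average Levenshtein's polynomial over a slightly enlarged region. To control the sign of the average they use estimates for the density of triples of points, a local approximation of Jacobi polynomials, and machine computation. Zargar~\cite{Zar} later reached the factor $1/e+o(1)$ by the same construction, using Krasikov's estimates for Jacobi polynomials.

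In 2026 the exponents themselves were improved. OpenAI~\cite{OAI} did this for both codes and packings, Salmon~\cite{Sal} found the exact rate of the linear program~\eqref{LP}, and Zubrilina~\cite{Zub} went beyond the linear programming exponent for packings. For large $n$ these results are stronger than anything proved here, and they give a second route to~\eqref{SZ1}. The method of~\cite[Chapter 2]{OAI} attaches a subspace, rather than a vector, to each code point. One embeds a representation of the stabilizer in many spaces of harmonics, computes the transition coefficients between the copies, assembles an isometry from a Perron eigenvector, and optimizes the resulting exponent. Barg~\cite{Barg} gives an exposition in the binary case.

\subsection{Main results and general strategy}
Our aim is a proof of~\eqref{SZ1} that needs neither the analysis of~\cite{SZ,Zar} nor the machinery of~\cite{OAI}.

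\begin{theorem}\label{codes}
For each $0<\theta'<\pi/2$ there is a constant $C$, depending only on $\theta'$, such that
\[
M(n,\theta)\leq\frac{C}{n}\cdot\frac{\ML(n-1,\theta')}{\lambda_n(\theta,\theta')}
\qquad\text{for all }n\geq3\text{ and all }0<\theta<\theta'.
\]
In particular, \eqref{SZ1} holds for all $n$ beyond a threshold that does not depend on $\theta$.
\end{theorem}

The constant $C$ that we obtain is too large to say anything at $n=2000$, so we treat the explicit statement about packings separately. The next theorem contains all three assertions about $c_n(\theta)$.

\begin{theorem}\label{packings}
Let $\frac13\leq\cos\theta\leq\frac12$. Then \eqref{SZ2} holds with $c_n(\theta)=1-1/\ML(n,\theta)$ for every $n\geq2$, and with $c_n(\theta)=0.43$ for every $n\geq2000$.
\end{theorem}

Here is the idea behind Theorem~\ref{codes}. The classical test functions have the form $(t-s)q(t)^2$, where both $q$ and $(t-s)q$ are positive definite. We take such a $q$ in dimension $n+4$, integrate it twice to get $Q$, and use
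\begin{equation}\label{deff}
f(t)=(t-s)\Big[(n-2)\,Q'(t)^2+\big(tQ'(t)-(1-t^2)Q''(t)\big)^2\Big].
\end{equation}
This is visibly nonpositive for $t\leq s$, and the identity~\eqref{key} below shows that it is positive definite. The term containing $Q''=q$ keeps $f_0$ of the classical order of magnitude, but it drops out at $t=1$. So $q(1)^2$ is replaced by $(n-1)Q'(1)^2$. Since $Q'(1)=O(q(1)/n)$, we gain a factor of order $n$.

The bracket in~\eqref{deff} is the Bakry--\'Emery form $\Gamma_2$ of the zonal function $Q$~\cite{BE}. Its use here was suggested by the moving subspaces of~\cite{OAI}, in the smallest nontrivial case, where the subspace is a copy of the tangent space. What we add is that in this case differentiation and the product rule can replace the whole construction.

For Theorem~\ref{packings} we keep the idea of Sardari and Zargar, which is to enlarge by $O(1/n)$ the radius in the averaging argument of Cohn--Zhao. Only the verification of the sign is different.

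\subsection{Structure of the paper}
Section~\ref{geometry} removes the dependence on $\theta$. Section~\ref{test} constructs $f$ and bounds $\LL(f)$. Section~\ref{comparison} compares this bound with $\ML$ and proves Theorem~\ref{codes}. Section~\ref{spherepackings} is independent of these three and proves Theorem~\ref{packings}. Textbook facts about orthogonal polynomials and spherical harmonics can be found in~\cite{Sze} and~\cite{DGS}.

\section{Geometric reduction}\label{geometry}
We use the following form of Sidelnikov's classical argument~\cite{Sid}.

\begin{lemma}\label{cap}
For $0<\theta<\theta'\leq\pi$ we have $M(n,\theta)\leq M(n,\theta')/\lambda_n(\theta,\theta')$.
\end{lemma}
\begin{proof}
Let $r=\sin(\theta/2)/\sin(\theta'/2)$. By averaging, a proportion at least $\lambda_n(\theta,\theta')$ of a given $\theta$-spherical code lies in some cap
$\{w+\sqrt{1-|w|^2}\,z: w\perp z,\ |w|\leq r\}$, where $z\in S^{n-1}$. Map this cap into $S^{n-1}$ by
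\[
w+\sqrt{1-|w|^2}\,z\longmapsto r^{-1}\big(w+\sqrt{r^2-|w|^2}\,z\big).
\]
Since $|\sqrt{c-a}-\sqrt{c-b}|$ is nonincreasing in $c$, the map multiplies distances by at least $1/r$. Code points are at distance at least $2\sin(\theta/2)$, so their images are at distance at least $2\sin(\theta'/2)$.
\end{proof}

\section{New test functions}\label{test}
Let $n\geq3$. Spherical harmonics of degree $k$ on $S^{n-1}$ have Laplace eigenvalue $\nu_k=k(k+n-2)$, and they form a space of dimension $D_k\leq\binom{k+n-1}{n-1}$. If $Y_{k,i}$ is an orthonormal basis of this space for the uniform probability measure, the addition formula reads $\sum_iY_{k,i}(x)Y_{k,i}(y)=D_kG_k(\ip xy)$. It shows that a polynomial $P$ is positive definite if and only if $P(\ip xy)$ is a finite sum $\sum_a\phi_a(x)\phi_a(y)$ with smooth real $\phi_a$. In particular, products of positive definite polynomials are positive definite. We also need the standard formulas
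\begin{equation}\label{rec}
tG_k^{(n)}=\frac{k+n-2}{2k+n-2}\,G_{k+1}^{(n)}+\frac{k}{2k+n-2}\,G_{k-1}^{(n)},
\qquad
\frac{d}{dt}G_k^{(n)}=\frac{k(k+n-2)}{n-1}\,G_{k-1}^{(n+2)}.
\end{equation}
We abbreviate $K_j=G_j^{(n+4)}$. The second formula, applied twice, gives
\begin{equation}\label{second}
G_{j+2}''=G_{j+2}'(1)\,\frac{(j+1)(j+n+1)}{n+1}\,K_j,
\qquad G_{j+2}'(1)=\frac{\nu_{j+2}}{n-1}.
\end{equation}

\subsection{A positive definite pairing}
For polynomials $P=\sum P_kG_k$ and $Q=\sum Q_kG_k$, define
\[
\widetilde P=tP'-(1-t^2)P'',\qquad \Gamma(P,Q)=(n-2)P'Q'+\widetilde P\,\widetilde Q .
\]

\begin{lemma}\label{gamma}
If $P$ and $Q$ are positive definite in dimension $n$, then so is $\Gamma(P,Q)$, and
\[
\Gamma(P,Q)_0=\sum_k\frac{\nu_k^2P_kQ_k}{D_k}.
\]
\end{lemma}
\begin{proof}
Write $P(\ip xy)=\sum_a\phi_a(x)\phi_a(y)$, where $\phi_a$ runs over the functions $\sqrt{P_k/D_k}\,Y_{k,i}$. Define $\psi_b$ from $Q$ in the same way. Put $t=\ip xy$, and differentiate along tangent vectors $\xi$ at $x$ and $\eta$ at $y$:
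\[
\sum_a\ip{\nabla\phi_a(x)}{\xi}\ip{\nabla\phi_a(y)}{\eta}=P'(t)\ip\xi\eta+P''(t)\ip\xi y\ip x\eta .
\]
For $x\neq\pm y$, take $\xi_1=(y-tx)/\sqrt{1-t^2}$ and $\eta_1=(ty-x)/\sqrt{1-t^2}$. Complete them to orthonormal bases of the two tangent spaces by the same $n-2$ vectors orthogonal to $x$ and $y$. In these bases the bilinear form above has matrix $\operatorname{diag}(\widetilde P,P',\dots,P')$. Multiply entrywise by the corresponding matrix for $Q$ and sum the entries. The result is
\[
\Gamma(P,Q)(\ip xy)=\sum_{a,b}\chi_{ab}(x)\chi_{ab}(y),\qquad \chi_{ab}=\ip{\nabla\phi_a}{\nabla\psi_b},
\]
and by continuity this holds for all $x,y$. So $\Gamma(P,Q)$ is positive definite, with mean $\sum_{a,b}(\int\chi_{ab})^2$. By Green's formula, $\int\ip{\nabla Y_{k,i}}{\nabla Y_{l,j}}$ equals $\nu_k$ if $(k,i)=(l,j)$ and $0$ otherwise. This gives the stated value.
\end{proof}

\begin{proposition}\label{lift}
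Suppose that the polynomials $q$ and $p=(t-s)q$ are positive definite in dimension $n+4$. Define $Q$ and $P$ by
\[
Q''=q,\quad Q_0=Q_1=0,\qquad\qquad P'=(t-s)Q'-Q,\quad P_0=0 .
\]
Then $P''=p$, the polynomials $P$, $Q$ and $f=(t-s)\Gamma(Q,Q)$ are positive definite in dimension $n$, and $f_0\geq\Gamma(P,Q)_0$.
\end{proposition}
\begin{proof}
The product rule gives $P''=(t-s)Q''=p$, and hence $\widetilde P=(t-s)\widetilde Q-tQ$. Since $\Gamma(t,Q)=(n-2)Q'+t\widetilde Q$, we obtain
\begin{equation}\label{key}
(t-s)\,\Gamma(Q,Q)=\Gamma(P,Q)+Q\cdot\Gamma(t,Q).
\end{equation}
By Lemma~\ref{gamma}, it only remains to show that $P$ and $Q$ are positive definite. By~\eqref{second} we have $P_k,Q_k\geq0$ for $k\geq2$, which leaves $P_1$.

The $G_k'$ are orthogonal for the weight $(1-t^2)^{\alpha+1}$, so $P_1$ has the sign of
\[
\int_{-1}^1P'\,(1-t^2)^{\alpha+1}dt=\sum_{k\geq2}Q_k\int_{-1}^1\big((t-s)G_k'-G_k\big)(1-t^2)^{\alpha+1}dt .
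\]
The terms with $k\geq3$ vanish, because $G_k'$ is orthogonal to $t-s$ and $G_k$ to $1-t^2$, each for its own weight. For $k=2$ we have $(t-s)G_2'-G_2=(nt^2-2nst+1)/(n-1)$, whose even part is positive. So $P_1\geq0$.
\end{proof}

\subsection{Estimating \texorpdfstring{$\LL(f)$}{L(f)}}

\begin{proposition}\label{bound}
Let $d\geq2$, and let $s\in(0,1)$ be the largest root of $K_d$. If $\cos\theta'\leq s$, then
\[
M(n,\theta')\leq\frac{32\,(1+d/n)^3}{s(1-s)^3}\cdot\frac1d\binom{d+n}{n-1}.
\]
\end{proposition}
\begin{proof}
Take
\[
p=tK_d=\sum_jp_jK_j,\qquad q=\frac{tK_d}{t-s}=K_d+s\,\frac{K_d}{t-s}=\sum_jq_jK_j .
\]
By~\eqref{rec}, all $p_j\geq0$ and $p_{d-1}=d/(2d+n+2)$. By the Christoffel--Darboux formula, $K_d/(t-s)$ is a positive multiple of $\sum_{j<d}K_j(s)K_j/\|K_j\|^2$. Here $K_j(s)>0$ by the interlacing of roots, so all $q_j\geq0$. Also $q_{d-1}\geq s$, since by~\eqref{rec} the leading coefficient of $K_d$ is at least that of $K_{d-1}$. Let $f$ be the polynomial of Proposition~\ref{lift}. It has the form~\eqref{deff}, so $f\leq0$ on $[-1,s]$.

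To bound $f_0$, keep only the term $k=d+1$ in Lemma~\ref{gamma} and use~\eqref{second}:
\begin{equation}\label{f0}
f_0\geq\Big(\frac{n^2-1}{d(d+n)}\Big)^2\,\frac{p_{d-1}q_{d-1}}{D_{d+1}}
\geq\frac{s\,(n^2-1)^2}{2d\,(d+n)^3D_{d+1}} .
\end{equation}

Next, $f(1)=(1-s)(n-1)Q'(1)^2$, and~\eqref{second} gives $0\leq Q'(1)\leq\sum_jq_j/(j+1)$. Put $m=\frac{1+s}{1-s}\geq1$, and let $\Lambda$ be the linear functional on polynomials with $\Lambda(K_j)=1/(j+m)$. By~\eqref{rec}, $tK_j$ is a convex combination of $K_{j+1}$ and (if $j\geq1$) $K_{j-1}$. So $\Lambda(tK_j)\geq\frac1{j+1+m}\geq\frac{1+s}{2}\Lambda(K_j)$, and $\Lambda(tK_d)\leq1/d$. Therefore
\[
\frac1d\geq\Lambda(p)=\Lambda(tq)-s\Lambda(q)\geq\frac{1-s}{2}\,\Lambda(q).
\]
It follows that
\begin{equation}\label{f1}
Q'(1)\leq m\Lambda(q)\leq\frac{4}{(1-s)^2d},\qquad f(1)\leq\frac{16(n-1)}{(1-s)^3d^2}.
\end{equation}
Now insert~\eqref{f0} and~\eqref{f1} in~\eqref{LP}, and use $(n-1)(n+1)^2\geq n^3$.
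\end{proof}

\section{Comparison with previous bounds}\label{comparison}
It remains to check that the degree needed in Proposition~\ref{bound} exceeds Levenshtein's by a bounded amount.

\subsection{Largest roots of Gegenbauer polynomials}
Let $z(N,d)$ be the largest root of $G_d^{(N)}$. It increases with $d$. The first part of the next lemma is classical~\cite{KL}, and the proof is the usual one by tridiagonal matrices, as in~\cite{BN}.

\begin{lemma}\label{roots}
If $N\to\infty$ and $d/N\to\gamma\in(0,\infty)$, then $z(N,d)\to\sqrt{1-(1+2\gamma)^{-2}}$. Moreover, if $N\geq5$ and $k\geq3d/(N-4)$, then $z(N+3,d+k)\geq z(N,d)$.
\end{lemma}
\begin{proof}
By~\eqref{rec}, $z(N,d)$ is the largest eigenvalue of the symmetric tridiagonal $d\times d$ matrix with zero diagonal and off-diagonal entries $a_1(N),\dots,a_{d-1}(N)>0$, where
\[
4a_j(N)^2=\frac{4j(j+N-3)}{(2j+N-2)(2j+N-4)}=1-\Big(1+\frac{2j}{N-2}\Big)^{-1}\Big(1+\frac{2j}{N-4}\Big)^{-1}.
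\]
These entries increase with $j$. Row sums bound the eigenvalue from above, and the indicator vector of the last $l$ coordinates bounds it from below:
\[
2(1-1/l)\,a_{d-l}(N)\leq z(N,d)\leq2a_d(N).
\]
The choice $l=\lfloor\sqrt d\rfloor$ gives the limit. Under the second hypothesis, the same formula shows that $a_{j+k}(N+3)\geq a_j(N)$ for $j<d$. So the last $d\times d$ block of the matrix for $(N+3,d+k)$ dominates the matrix for $(N,d)$ entrywise, which gives the inequality.
\end{proof}

\subsection{The bound for spherical codes}
\begin{proof}[Proof of Theorem~\ref{codes}]
By Lemma~\ref{cap}, it suffices to prove that $M(n,\theta')\ll\ML(n-1,\theta')/n$, where implied constants depend only on $\theta'$. For this we may assume that $n$ is large.

By definition, $d_0=d(n-1,\theta')$ is the least integer with $z(n+1,d_0)\geq\cos\theta'$. By Lemma~\ref{roots}, $d_0/n$ tends to the number $\gamma>0$ given by $1+2\gamma=1/\sin\theta'$. Fix an integer $k>3\gamma$ (for $\theta'=\theta^*$ one can take $k=1$), and put $d=d_0+k$ and $s=z(n+4,d)$. By Lemma~\ref{roots} again, $s\geq\cos\theta'$ for large $n$, and $s\to\cos\theta'\in(0,1)$. Proposition~\ref{bound} and~\eqref{defML} now give
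\[
M(n,\theta')\ll\frac1n\binom{d_0+k+n}{n-1}\ll\frac1n\binom{d_0+n-2}{n-2}\leq\frac1n\,\ML(n-1,\theta').
\]
The middle step holds because the ratio of the two binomial coefficients has $k+2$ factors in its numerator and $k+2$ in its denominator, all of order $n$.
\end{proof}

\section{Sphere packing densities}\label{spherepackings}
Let $n\geq2$ and $s=\cos\theta\in[\frac13,\frac12]$, and take $d$ and $\varepsilon$ as in~\eqref{defML}. Let $\sigma\geq s$ be the largest root of $J=p_d^{\alpha+1,\alpha+\varepsilon}$, and put
\[
g(x)=(1+x)^{1+\varepsilon}\,\frac{J(x)^2}{x-\sigma}.
\]
We use Levenshtein's theorem~\cite{Lev79}, \cite[Section 5]{Lev98}: the polynomial $g$ is positive definite in dimension $n$, with $g_0>0$ and $\LL(g)=\ML(n,\theta)$.

\subsection{Averaging over a shell}
For distinct $a,b,z\in\mathbb{R}^n$ we write
\[
U=|a-z|,\qquad V=|b-z|,\qquad T=|a-b|,\qquad x=\cos\angle azb .
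\]
Let $B_R$ be the ball of radius $R$ about the origin. The next lemma is the averaging argument of Cohn--Zhao~\cite{CZ}, in the generality in which it is used in~\cite{SZ}.

\begin{lemma}\label{average}
Let $A=\{w:R'<|w|\leq R\}$ with $0\leq R'<R$, and let $H(T)$ be the integral of $g(x)$ over all $z$ with $U,V\in(R',R]$. If $H(T)\leq0$ for all $T\geq1$, then $\delta_n\leq\ML(n,\theta)\vol B_{1/2}/\vol A$.
\end{lemma}
\begin{proof}
Take a packing by balls of radius $\frac12$, and let $X$ be the set of its centers that lie in $B_L$. Put $N(z)=|X\cap(z+A)|$. Applying~\eqref{pd} to the directions from $z$ to these points gives
\begin{equation}\label{local}
g_0N(z)^2\leq g(1)N(z)+\sum_{a\neq b\in X\cap(z+A)}g(\cos\angle azb).
\end{equation}
Integration over $z$ yields $\int N^2\leq\LL(g)\int N$. Since $N$ is supported in $B_{L+R}$, Cauchy--Schwarz gives $|X|\vol A=\int N\leq\LL(g)\vol B_{L+R}$. Let $L\to\infty$.
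\end{proof}

\subsection{Levenshtein's polynomial near its largest root}
Write $J=(x-\sigma)u$, and put
\[
\omega(x)=(1-x)^{\alpha+2}(1+x)^{\alpha+1+\varepsilon},\qquad
y=n\log\frac{1-x}{1-\sigma},\qquad
\rho(y)=\frac{\omega(x)u(x)^2}{\omega(\sigma)u(\sigma)^2}.
\]
Then, up to a positive constant factor,
\begin{equation}\label{measure}
g(x)(1-x^2)^{\alpha}\,|dx|=(e^{-y/n}-1)\,\rho(y)\,|dy| .
\end{equation}
As in~\cite{SZ}, we estimate $\rho$ by evaluating the Jacobi differential equation at $\sigma$. A related tangent line bound to the right of the root is used in~\cite{Zar}.

\begin{lemma}\label{rho}
We have $\rho(y)\leq1$ for $y\leq0$. If $n\geq2000$ and $\sigma\leq0.501$, then
\[
\rho(y)\geq0.99\,(1-y/5)^2e^{2y/5}\qquad\text{for }0\leq y\leq5 .
\]
\end{lemma}
\begin{proof}
Let $t_i<\sigma$ be the roots of $u$, and let $\kappa=u'(\sigma)/u(\sigma)=\sum_i(\sigma-t_i)^{-1}$. The differential equation says that $(\omega J')'$ vanishes at the roots of $J$. Hence
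\[
2\kappa=\frac{J''(\sigma)}{J'(\sigma)}=-\frac{\omega'(\sigma)}{\omega(\sigma)}\leq\frac{n\sigma+1}{1-\sigma^2}.
\]
Thus $\omega u^2$ is stationary at $\sigma$. It is log-concave on $[\sigma,1)$, which proves the first claim.

For the second, put $h=\sigma-x$. Then $0\leq h\leq1.002(1-\sigma)y/n$, so $x\geq0$ and $\kappa h\leq y/5\leq1$. On $[0,\sigma]$ we have $(\log\omega)''\geq-(n+1)/(1-\sigma)^2$. Therefore
\[
\frac{u(x)}{u(\sigma)}=\prod_i\Big(1-\frac{h}{\sigma-t_i}\Big)\geq1-\kappa h,
\qquad
\frac{\omega(x)}{\omega(\sigma)}\geq e^{2\kappa h-13/n}\geq0.99\,e^{2\kappa h}.
\]
The claim follows because $(1-v)e^v$ decreases on $[0,1]$.
\end{proof}

\subsection{The bound for sphere packings}
\begin{proof}[Proof of Theorem~\ref{packings}]
Let $r=1/(2\sin(\theta/2))$, so that $r\leq1$ and $2r^2(1-s)=1$.

\emph{All dimensions.} Take $R'=0$ and $R=r$ in~\eqref{local}. The convex function $U^2+V^2-2sUV$ is at most $1$ at the corners of $[0,r]^2$, and hence on the whole square. By the law of cosines, $T\geq1$ then forces $x\leq s$. So every term of the sum in~\eqref{local} is nonpositive. For almost every $z$ all of them are negative, because $g$ has finitely many roots and $n\geq2$. For such $z$, either $N(z)\leq1$ or $N(z)<\ML(n,\theta)$. As $\ML(n,\theta)\geq2$ is an integer, $N\leq\ML(n,\theta)-1$ almost everywhere. Integrating as in Lemma~\ref{average} gives $\delta_n\leq(2r)^{-n}(\ML(n,\theta)-1)$, which is the first assertion.

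\emph{Dimensions $n\geq2000$.} Take $R=e^{0.85/n}r$ and $R'=0.99R$. Then $R^2<1.001$, and
\[
\frac{\vol B_{1/2}}{\vol A}=\frac{e^{-0.85}}{1-0.99^n}\,\sin^n(\theta/2)<0.43\sin^n(\theta/2).
\]
By Lemma~\ref{average}, it suffices to fix $T\geq1$ and show that $H(T)\leq0$.

Use the bipolar coordinates $\tau=\log(U/V)$ and $\varphi=\arccos x$ on a half-plane bounded by the line $ab$. They come from the conformal map $\log\frac{z-a}{z-b}$, so the area element is $(UV/T)^2d\tau\,d\varphi$. The distance from $z$ to the line is $UV\sin\varphi/T$. After rotation about the line, the volume element of $\mathbb{R}^n$ is therefore a constant multiple of $(UV)^n(1-x^2)^{\alpha}d\tau\,dx$. Put
\[
c=n\log\frac{2R^2(1-\sigma)}{T^2}\leq1.7,\qquad \ell=\frac{c+y}{n},\qquad \beta=1-\frac{(U-V)^2}{T^2}\leq1 .
\]
The law of cosines reads $UV=R^2\beta e^{-\ell}$, so $U^2$ and $V^2$ are $R^2\beta e^{\pm\tau-\ell}$. By~\eqref{measure}, $H(T)$ is a positive multiple of
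\[
I=n^2\int(e^{-y/n}-1)\,\rho(y)\,e^{-y}\,W(y)\,dy,
\qquad\text{where}\quad W(y)=\int_{\{\tau:\,U,V\in(R',R]\}}\beta^n\,d\tau .
\]

We claim that
\begin{equation}\label{W}
W\leq2.04\max(\ell,0)\quad\text{always},\qquad W\geq1.95\,\ell\quad\text{if }0\leq\ell\leq6.7/n .
\end{equation}
Whenever $U,V\leq R$, we have $|U-V|\leq R|\tau|$ and so $\beta\geq1-1.001\tau^2$. In the domain defining $W$ we have $|\tau|<0.0101$, and hence $|\tau|\leq\ell-\log\beta\leq\ell+0.011|\tau|$. This gives the upper bound. Conversely, suppose that $|\tau|\leq\ell\leq6.7/n$. Then $U,V\leq R$, so $\beta\geq1-45/n^2$ and $\beta^n\geq0.975$. Also $U^2,V^2\geq R^2\beta e^{-2\ell}>R'^2$, so $\tau$ lies in the domain. This gives the lower bound.

The integrand of $I$ is nonpositive for $y\geq0$, and by~\eqref{W} it vanishes for $y<-c$. So we may assume that $c>0$, which forces $\sigma<1-1/(2R^2)<0.501$. Discard the range $y>5$. We have $n|e^{-y/n}-1|\leq1.001|y|$ on $[-c,0]$, and $n|e^{-y/n}-1|\geq0.998y$ on $[0,5]$. Lemma~\ref{rho} and~\eqref{W} then give $I\leq2.05\,I_+-1.92\,I_-$, where
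\begin{align*}
I_+&=\int_0^cv(c-v)e^v\,dv=(c-2)e^c+c+2,\\
I_-&=\int_0^5y(c+y)(1-y/5)^2e^{-3y/5}\,dy=\tfrac{25}{27}(1-4e^{-3})\,c+\tfrac{250}{81}(1-13e^{-3}).
\end{align*}
The integrands show that $I_+/c$ increases with $c$ and that $I_-/c$ decreases. So it is enough to consider $c=1.7$, where $I_+<2.06$ and $I_->2.33$. Since $2.05\cdot2.06<1.92\cdot2.33$, we conclude that $I<0$.
\end{proof}

\end{document}
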